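# Beyond the instanton exponent: exact tail of the delay time in a Gaussian random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact asymptotics, prefactor included, of the probability that a driven particle is delayed for a long time in a one-dimensional Gaussian random potential. The result holds at any fixed temperature and covers short-range disorder and creep, for rough as well as smooth potentials. Each end of the instanton has a core described by a mean-field gas of replicas. The entropy of the cores changes the known tail by an unbounded factor, and their fluctuations fix the constant. The tail of the actual passage time, which differs from that of its thermal average, is also found. All results are proved.

*Introduction–* A particle pulled through a one-dimensional random potential is a basic model of glassy transport. Its mean velocity is known exactly [1] and is controlled by rare deep traps. A finer description is given by the distribution of the delay time $\tau$, the thermally averaged time needed to cross the sample.

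Consider a Gaussian potential with $K(x)=\langle[v(x)-v(0)]^2\rangle$, a driving force $E>0$, and unit temperature. The instanton calculation of Lopatin and Vinokur [2] gives a tail $e^{-I(Y)}$ for $Y=\ln\tau$, where

$$I(Y)=\frac{(Y+E\eta)^2}{2K(\eta)}\tag{1}$$

is taken at its extremum in the barrier width $\eta$. Meerson [3] and Valov, Levi and Meerson [4] extended this theory to nonmonotonic covariances and analyzed the role of the bias, again with exponential accuracy. Gorokhov and Blatter [5] estimated passage-time moments in an undriven sample.

Exact asymptotics are known for the highest barrier of a tilted fractional Brownian potential [6], and for $\int e^{v}$ over a fixed domain when $v$ is three times differentiable [7]. For exponential integrals of rough potentials there are bounds [8] and an expansion of the opposite, lower tail [9]. To our knowledge the exact tail of $\tau$ has not been found for the potentials considered here. The creep potential $K=\kappa|x|^\gamma$ is nowhere differentiable, so no Kramers prefactor is available for it.

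In this paper we determine the tail up to a factor tending to one. The $s$th moment of $\tau$ is dominated by two clouds of $s$ replicas, one in the well and one on the barrier. Equation (1) treats the clouds as points. Their structure depends on the short-distance behavior $K\simeq\kappa_0|x|^\alpha$, and taking it into account gives

$$\ln{\rm Prob}(\tau>e^Y)=-I(Y)-\frac{2s_0}{\alpha}\ln\frac{\kappa_0s_0}{2}+2fs_0+O(\ln^2Y).\tag{2}$$

Here $s_0=I'(Y)$, and $f$ depends only on $\alpha$. For short-range disorder $s_0$ is proportional to $Y$, so Eq. (1) overestimates the probability by more than any power of $\tau$. The complete answer is Eqs. (8)–(10) below. In the creep case it takes the explicit form (29).

*The model and results–* Let $v$ be a centered Gaussian process with stationary increments, and let $U(x)=v(x)-Ex$. The Langevin motion is the diffusion with generator $e^{U}\partial_xe^{-U}\partial_x$, which is defined for any continuous $U$. The particle starts at a reflecting wall at $0$ and reaches $L$ at a time $t$. The thermal average of $t$ is

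$$\tau=\iint_{0<x<y<L}e^{U(y)-U(x)}\,dx\,dy.\tag{3}$$

We write $\simeq$ when a ratio tends to one and $\asymp$ when it stays between positive constants. The letters $c,C$ denote positive constants. We make two assumptions.

(A) As $x\to0$, $K(x)=\kappa_0|x|^\alpha+\kappa_1|x|^{2\alpha}+o(|x|^{2\alpha})$, with $\kappa_0>0$ and $0<\alpha\le2$.

(B) For $x\ne0$ we have $0<K(x)<K(\infty)\le\infty$. At large $x$ the function $K$ is $C^2$ and $K'\to0$. Moreover, either $K''\simeq-cx^{\gamma-2}$ with $\gamma<1$ (algebraic case), or $K''\simeq-ce^{-x/x_c}$ and $\alpha<2$ (exponential case).

The algebraic case includes creep ($0<\gamma<1$), logarithmic correlations ($\gamma=0$), and positive covariances decaying as a power ($\gamma<0$).

The instanton action of Ref. [2] is $A(s,\eta)=s^2K(\eta)/2-sE\eta$. For large $s$ it has a unique maximum $A(s)$ over $\eta\ge0$, at the point $\eta_s$ where $sK'(\eta_s)=2E$. Define

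$$w^2=\frac{2}{s^2|K''(\eta_s)|},\qquad \sigma^2=K(\eta_s)+E^2w^2,\qquad \delta=\Big(\frac{2}{\kappa_0s}\Big)^{1/\alpha}.\tag{4}$$

The length $w$ measures the fluctuation of the barrier width, and $\delta$ is the size of a cloud.

To describe a cloud, put $W(z)=|z|^\alpha$ and consider, on probability densities with a finite $\alpha$th moment, the functional

$$\mathcal F[\mu]=-\int\mu\ln\mu-\frac12\int\mu\,(W*\mu).\tag{5}$$

We show that its maximum $f$ is attained at an even density $\rho$, unique up to shifts. On the mean-zero functions in $L^2(\rho)$ let $\mathcal Tg=-W*(g\rho)+{\rm const}$. We also show that $\mathcal T$ has summable eigenvalues $1=\nu_0>\nu_1\ge\dots\ge0$. Set

$$\mathcal C=\frac{J\,e^{-2b\kappa_1/\kappa_0^2}}{\prod_{j\ge1}(1-\nu_j)},\qquad J=\int\frac{\rho'^2}{\rho},\qquad b=\iint|z-z'|^{2\alpha}\rho(z)\rho(z'),\tag{6}$$

$$Y_s=sK(\eta_s)-E\eta_s+2\ln\delta+2f-2/\alpha .\tag{7}$$

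At large $s$, $Y_s$ increases continuously to infinity, so it parametrizes the whole tail.

Our main result is the following. *Assume (A) and (B), and fix $E$, $\epsilon_0>0$ and $k$. As the real number $s\to\infty$, uniformly in $(1+\epsilon_0)\eta_s\le L\le s^k$,*

$$\langle\tau^s\rangle\simeq\mathcal C\,(L-\eta_s)\frac{sw}{\sqrt{2\pi}}\,\delta^{2s-2}e^{A(s)+2fs},\tag{8}$$

$${\rm Prob}(\tau>e^{Y_s})\simeq\frac{\mathcal C\,(L-\eta_s)\,w}{2\pi\sigma\delta^2}\exp\Big[-\frac{s^2K(\eta_s)}2+\frac{2s}\alpha\Big],\tag{9}$$

$${\rm Prob}(t>se^{Y_s})\simeq\sqrt{2\pi s}\;e^{-s}\,{\rm Prob}(\tau>e^{Y_s}).\tag{10}$$

*The density $\tilde P$ of $\ln\tau$ at $Y_s$ is asymptotic to $s$ times (9).* The probability in (10) refers to both the disorder and the thermal noise.

The proof uses some elementary properties of $\Delta(\eta)=A(s)-A(s,\eta)$. Fix $x_0$ such that $K$ is increasing and concave beyond $x_0$, and $K\le K(x_0)$ on $[0,x_0]$. In the algebraic case $\eta_s\asymp s^{1/(1-\gamma)}$, $w^2\asymp\eta_s/s$, and $\Delta(\eta_s/2)\asymp s\eta_s$. In the exponential case $\eta_s=x_c\ln s+O(1)$, $w^2\asymp1/s$, and $\Delta(\eta_s/2)\asymp s^{3/2}$. In both cases $\Delta$ is convex beyond $x_0$, and $\Delta\ge\Delta(x_0)-sEx_0$ on $[0,x_0]$. Therefore

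$$\frac w{\eta_s}\to0,\quad \frac\delta w\le s^{-c},\quad \Delta(\eta_s+wz)\to\frac{z^2}2,\quad \Delta\ge s^{1+c}\ \text{ on }[0,\eta_s/2].\tag{11}$$

For $\eta\ge\eta_s/4$, assumption (B) gives $|K''|/K'\le C/(sw^2)$. Since $sw\ge1$, this implies $w^2\Delta''\le C(1+w|\Delta'|)$. Integrating away from $\eta_s$ yields

$$w|\Delta'(\eta)|\le C[1+\Delta(\eta)],\qquad\eta\ge\eta_s/4.\tag{12}$$

We also fix two lengths, $r\simeq\delta s^{\epsilon}$ with $L/r$ an integer, and $\ell=\delta s^{2\epsilon}$. Here $0<\epsilon\le1/8$ is small enough that $\ell\to0$ and $\ell/w\to0$.

*The instanton core–* We first solve the variational problem. If $\mu$ has median $0$, then $W*\mu\ge|z|^\alpha/2$. The entropy is at most $C+\frac18\int|z|^\alpha\mu$, so

$$\mathcal F[\mu]\le C-\tfrac18\int|z|^\alpha\mu .\tag{13}$$

A maximizing sequence with median $0$ thus has bounded $\alpha$th moments. Under such a bound both terms in (5) are weakly upper semicontinuous, and a maximizer $\rho$ exists.

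The kernel $W$ is conditionally negative definite. Hence $\mathcal F$ lies above the functional obtained by linearizing its second term at $\rho$. The density $\rho$ must maximize that functional too, which gives

$$\rho\propto e^{-W*\rho}.\tag{14}$$

Thus $\rho$ is positive and $C^1$, $\rho\le Ce^{-|z|^\alpha/2}$, and $\rho'/\rho=-W'*\rho$ grows at most polynomially. Integrating the last relation and using that $W'$ is odd, we get

$$\rho(z)=\alpha\iint_{x<z<y}(y-x)^{\alpha-1}\rho(x)\rho(y)\,dx\,dy.\tag{15}$$

For uniqueness we adapt the transport argument of Calvez, Carrillo and Hoffmann [10]. Let $\mu$ be the image of $\rho$ under a $C^1$ map $T$ with $T'>0$. The entropy changes by $\int\rho\ln T'$. Inserting (15) and denoting the average over $[x,y]$ by a bar, we find

$$\mathcal F[\rho]-\mathcal F[\mu]=\iint_{x<y}(y-x)^\alpha\Big[(\overline{T'})^\alpha-1-\alpha\,\overline{\ln T'}\Big]\rho(x)\rho(y).\tag{16}$$

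We have $a^\alpha-1\ge\alpha\ln a$ and $\ln\overline{T'}\ge\overline{\ln T'}$. So (16) is nonnegative and vanishes only if $T'\equiv1$. Any two solutions of (14) are related by such a map. The solution is therefore unique up to shifts, and $\rho$ is even.

Next we study the fluctuations. Choose vectors $\Phi(z)$ in a separable Hilbert space with $\|\Phi(z)-\Phi(z')\|^2=2W(z-z')$ and $\int\Phi\rho=0$. A centered fractional Brownian motion provides them. Then $\|\Phi(z)\|^2\le4|z|^\alpha+C$, so $\|\Phi\|$ has all exponential moments under $\rho$. The operator $\mathcal T$ has the kernel $(\Phi(z),\Phi(z'))$ and is therefore nonnegative and of finite trace. Writing $\Phi(\mu)=\int\Phi\,d\mu$ and $H$ for the relative entropy, we obtain from (14)

$$f-\mathcal F[\mu]=H(\mu|\rho)-\tfrac12\|\Phi(\mu)\|^2 .\tag{17}$$

Let $g$ be continuous, compactly supported and of mean zero. Put $u(z)=-\rho(z)^{-1}\int_{-\infty}^zg\rho$ and $T(z)=z+\lambda u(z)$. Then $\mu/\rho=1+\lambda g+o(\lambda)$ uniformly. Comparing the terms of order $\lambda^2$ in (16) and (17) gives

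$$(g,(1-\mathcal T)g)=\alpha\iint_{x<y}(y-x)^\alpha\big[\overline{u'^2}+(\alpha-1)(\overline{u'})^2\big]\rho\rho\ \ge\ \min(1,\alpha)\int\rho\,u'^2 .$$

Such $g$ are dense, so $\mathcal T\le1$. If $\mathcal Tg=g$, approximate $g$ by such functions. The corresponding $u$ converge pointwise and have $\int\rho u'^2\to0$. Their limit is constant, which means $g\propto\rho'/\rho$. Conversely, (14) shows that $e_0=\rho'/(\rho\sqrt J)$ has eigenvalue one. This proves the statements made after Eq. (5).

*Partition function of a cloud–* We now show that for odd $n=2m+1$ with $|n-s|\le4$,

$$\int_{[0,\ell]^n}e^{-\frac12\sum_{i<j}K(x_i-x_j)}d^nx\simeq\ell Z(n),\qquad Z(n)=\sqrt{\frac{\mathcal Cn}{2\pi}}\;\delta_n^{\,n-1}e^{fn}.\tag{18}$$

Here $\delta_n$ is $\delta$ at $s=n$. This is a Laplace problem of the type studied by Bolthausen [11], but with a zero mode and an unbounded interaction.

We remove the zero mode by fixing the position $a$ of the median replica, and write $x_i=a+\delta_nz_i$. For any $N$ points with empirical measure $\mu$, Eq. (14) gives

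$$e^{-\frac N2\iint W\,d\mu\,d\mu}=e^{Nf}\,e^{\frac N2\|\Phi(\mu)\|^2}\prod_i\rho(z_i).\tag{19}$$

The integral in (18) therefore equals

$$\delta_n^{\,n-1}e^{nf}\rho(0)\,\frac{n!}{4^m(m!)^2}\int_0^\ell da\,\langle V_ne^{-R_n}\mathbf 1_a\rangle .\tag{20}$$

The average is over $2m$ independent points, $m$ from each of the densities $\rho_\pm=2\rho\,\mathbf 1_{\pm z>0}$. The indicator $\mathbf 1_a$ keeps all $x_i$ in $[0,\ell]$, and $R_n$ is the contribution of $K-\kappa_0|x|^\alpha$. Finally,

$$V_n=\exp\frac{\|\sqrt{2m}\,S+\Phi(0)\|^2}{2n},\qquad S=\frac1{\sqrt{2m}}\sum_{i=1}^{2m}\Phi(z_i).$$

Pairing left and right points gives $S=m^{-1/2}\sum_{i=1}^m\zeta_i$, with $\zeta_i$ independent, identically distributed and centered. By the central limit theorem in Hilbert space, $S$ converges in law to a Gaussian vector with some covariance $\Sigma$.

The nonzero spectrum of $\Sigma$ is that of $\mathcal T$ compressed to the orthogonal complement of $\chi={\rm sgn}\,z$. Since $(\chi,e_0)^2=4\rho(0)^2/J\neq0$, we have $\|\Sigma\|<1$. Letting $q\uparrow1$ in Cramer's rule, $\det(1-q\Sigma)=\det(1-q\mathcal T)\,(\chi,(1-q\mathcal T)^{-1}\chi)$, we get

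$$\det(1-\Sigma)=\frac{4\rho(0)^2}J\prod_{j\ge1}(1-\nu_j).\tag{21}$$

To pass to the limit in (20) we need a uniform bound,

$${\rm Prob}(\|S\|>u)\le Ce^{-pu^2/2}\quad\text{for some }p>1.\tag{22}$$

Let $\Lambda(h)=\frac12\sum_\pm\ln\int e^{(h,\Phi)}\rho_\pm$. We first show that $\Lambda(h)\le\theta\|h\|^2/2$ for some $\theta<1$. Let $\mu_h$ be the equal mixture of the two normalized densities proportional to $e^{(h,\Phi)}\rho_\pm$. It has median $0$, and $\Lambda(h)=(h,\Phi(\mu_h))-H(\mu_h|\rho)$. By (17),

$$\tfrac12\|h\|^2-\Lambda(h)=\tfrac12\|h-\Phi(\mu_h)\|^2+f-\mathcal F[\mu_h].$$

By uniqueness of $\rho$, the right side is positive for $h\ne0$. By (13) it is at least $c\|h\|^2-C$, which settles large $h$. For small $h$ we use $\Lambda=\frac12(h,\Sigma h)+O(\|h\|^3)$. In the remaining shell, suppose that $2\Lambda(h)/\|h\|^2\to1$ along a sequence. The function $\Lambda$ is weakly continuous on bounded sets. A weak limit point $h$ would then be nonzero and satisfy $\Lambda(h)\ge\|h\|^2/2$, which is impossible. Hence $\theta$ exists, and $\langle e^{(h,S)}\rangle\le e^{\theta\|h\|^2/2}$.

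Now consider large $u$. Apply (19) to the $2m$ points, and use $W*\mu\ge|z|^\alpha/2$ and $\|S\|^2\le4\sum|z_i|^\alpha+Cm$. This gives $\langle e^{17\|S\|^2/32}\rangle\le e^{Cm}$, which proves (22) for $u\ge R\sqrt m$ with $R$ a large constant.

For $u<R\sqrt m$, let $\Pi$ be an orthogonal projection of finite rank $d$. Gaussian integration over $h$ gives $\langle e^{q\|\Pi S\|^2/2}\rangle\le(1-q\theta)^{-d/2}$ for $1<q<1/\theta$. Choose $\varepsilon>0$ with $q(1-\varepsilon)^2>1$. The event $\|\Pi S\|>(1-\varepsilon)u$ then obeys (22).

For the remainder $\zeta_i'=(1-\Pi)\zeta_i$ we use Pinelis' inequality for independent centered vectors in Hilbert space [12]:

$${\rm Prob}\Big(\big\|\textstyle\sum\zeta'_i\big\|>x\Big)\le2\exp\big[-\lambda x+m\langle e^{\lambda\|\zeta'\|}-1-\lambda\|\zeta'\|\rangle\big].$$

Take $x=\varepsilon u\sqrt m$ and $\lambda=2u/(\varepsilon\sqrt m)\le2R/\varepsilon$. The exponent is at most $-2u^2+2u^2\varepsilon^{-2}\langle\|\zeta'\|^2e^{2R\|\zeta\|/\varepsilon}\rangle$. By dominated convergence this is below $-u^2$ for a suitable fixed $\Pi$. This proves (22).

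It follows that $V_n$ has a bounded moment of some order greater than one. For fixed $a/\ell\in(0,1)$ we have $\mathbf 1_a\to1$ in probability, because $\ell/\delta_n\asymp n^{2\epsilon}$. On that event, (A) and the law of large numbers give $R_n\to b\kappa_1/\kappa_0^2$ in probability. On the same event $|R_n|\le(C/n)\sum|z_i|^{2\alpha}$, and each term of this sum is bounded since $4\alpha\epsilon\le1$. By independence, every moment of $e^{-R_n}\mathbf 1_a$ is bounded.

Hölder's inequality now gives uniform integrability, and the average in (20) tends to $\det(1-\Sigma)^{-1/2}e^{-b\kappa_1/\kappa_0^2}$. Together with (21) and $n!/[4^m(m!)^2]\simeq\sqrt{2n/\pi}$, this proves (18).

*Moments of the delay time–* For $p=(x,y)$ write $\eta=y-x$ and $X(p)=U(y)-U(x)$, so that $\langle e^{sX(p)}\rangle=e^{A(s,\eta)}$. For a region $Q$ put $\tau_Q=\int_Qe^{X}$. Let $D(p,p')$ be the variance of $X(p)-X(p')$, and let $\|\cdot\|_s=\langle|\cdot|^s\rangle^{1/s}$. We compute the contribution of one block and then sum over blocks, as in Refs. [6,7].

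(a) *One block.* Let $Q$ be a square of side $\ell$ with center $p_0$ and $\eta_0\ge\eta_s/3$. For integer $n$, Gaussian averaging gives

$$\langle\tau_Q^n\rangle=\int_{Q^n}\exp\Big[\frac1{n^2}\sum_{i,j}A(n,y_j-x_i)-\frac12\sum_{i<j}\big(K(x_i-x_j)+K(y_i-y_j)\big)\Big].$$

If $|n-s|\le4$, then $\partial_\eta A(n,\eta)=-(n/s)^2\Delta'(\eta)+O(1)$. By (12), the first sum differs from $A(n,\eta_0)$ by $o(1)[1+\Delta(\eta_0)]$. For odd $n$, Eq. (18) then gives

$$\ln\langle\tau_Q^n\rangle=A(n,\eta_0)+2\ln[\ell Z(n)]+o(1)[1+\Delta(\eta_0)].\tag{23}$$

We need (23) at the real order $s$ as well. Let $\beta(p)$ be the covariance of $X(p)-X(p_0)$ with $X(p_0)$. It equals $[K(\eta)-K(\eta_0)-D(p,p_0)]/2$, which is $o(1)$ uniformly on $Q$. Tilting the Gaussian measure by $e^{qX(p_0)}$ gives $\ln\langle\tau_Q^q\rangle=A(q,\eta_0)+h(q,q^2)$, where

$$h(q,u)=\ln\Big\langle\Big(\int_Qe^{X(p)-X(p_0)+u\beta(p)/q}\,dp\Big)^q\Big\rangle .$$

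By Hölder's inequality $h$ is jointly convex, and $|\partial_uh|\le\sup|\beta|$. So for $|q-s|\le4$, the function $h(q,q^2)$ is within $o(1)$ of the convex function $h(q,2sq-s^2)$. On this interval $\ln Z(q)$ is affine up to $O(1/s)$.

A convex function that is within $\omega$ of an affine one at $n-2$, $n$ and $n+2$ is within $3\omega$ of it on $[n,n+2]$. Taking $n$ odd with $n\le s\le n+2$, we conclude that (23) holds with $s$ in place of $n$.

(b) *Separated points.* Suppose $\eta,\eta'\ge\eta_s/3$. Put $d_1=|x-x'|$, $d_2=|y-y'|$ and $d=\max(d_1,d_2)$. We claim that for large $s$

$$D(p,p')\ge c\min(d,1)^\alpha.\tag{24}$$

Take $x\le x'$ and write

$$D=K(d_1)+K(d_2)+\mathcal R,\qquad\mathcal R=K(\eta)+K(\eta')-K(y-x')-K(y'-x).$$

For $d\le1$, the mixed difference $\mathcal R$ is $o(d^2)$, and (24) follows. For $d>1$ there are three cases.

- If $y'\le y$, let $d_-=\min(d_1,d_2)$. Monotonicity and concavity give $\mathcal R\ge K(\eta')-K(\eta'+d_-)\ge-K(d_-)-o(1)$. Hence $D\ge K(d)-o(1)$.
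- If $y'>y$ and $y-x'\ge x_0$, concavity gives $\mathcal R\ge0$.
- If $y'>y$ and $q=x'-y>-x_0$, then $D-K(\eta)-K(\eta')=K(\eta+q)+K(\eta'+q)-K(q)-K(\eta+\eta'+q)$. This is nonnegative for $q\ge x_0$ by concavity. For $|q|<x_0$ it is at least $-o(1)$, by comparison with $q=x_0$.

Since $\inf_{x\ge1}K(x)>0$, this proves (24).

(c) *A single trap dominates.* Divide $[0,L]^2$ into cells of side $r$, and call a cell active if it meets $\{\eta\ge\eta_s/2\}$. Take the active cell with the largest integral of $e^X$. Let $Q_*$ be the rectangle formed by this cell and its neighbors, and put $\tau_*=\tau_{Q_*}$. Then

$$0\le\tau-\tau_*\le\tau_{\{\eta<\eta_s/2\}}+\sum\sqrt{\tau_Q\tau_{Q'}},$$

where the first term is restricted to the domain of (3), and the sum runs over pairs of active cells that do not touch.

Put $\Theta=e^{A(s)/s}$. By Minkowski's inequality and (11), the first term has norm at most $L^2\Theta e^{-s^c}$. For the sum we use

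$$\|e^{X(p)+X(p')}\|_{s/2}=e^{[A(s,\eta)+A(s,\eta')]/s-sD/4}\le\Theta^2e^{-sD/4}.$$

By (24), each term has norm at most $r^2\Theta\exp(-cs^{\alpha\epsilon})$. The number of terms is polynomial in $s$, so

$$\|\tau-\tau_*\|_s\le\Theta\,e^{-s^c}.\tag{25}$$

(d) *Summation.* Cover the plane by a grid of blocks of side $\ell$, shifted uniformly at random and independently of $v$. The rectangle $Q_*$ lies in a single block with probability at least $1-6r/\ell\to1$. Consider the average of $\sum_Q\langle\tau_Q^s\rangle$ over the shift.

If the sum runs over blocks meeting an active cell, this average is at least $(1-6r/\ell)\langle\tau_*^s\rangle$. If it runs over blocks inside the domain of (3) with $\eta_0\ge\eta_s/2$, it is at most $\langle\tau^s\rangle$, because $\sum\tau_Q^s\le\tau^s$.

Averaging turns each sum into $\ell^{-2}\int dp_0$. The centers with a given $\eta_0$ occupy a length $L-\eta_0+O(\ell)$. We insert (23) and substitute $\eta_0=\eta_s+wz$. Convexity gives $\Delta\ge c|z|-C$, and $L\le C(L-\eta_s)$, so dominated convergence applies. Both averages are asymptotic to

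$$(L-\eta_s)\sqrt{2\pi}\,w\,Z(s)^2e^{A(s)}.$$

The lower bound on $\langle\tau^s\rangle$ implies $\|\tau\|_s\ge s^{-C}\Theta$. With a smaller $c$, Eq. (25) becomes

$$\|\tau-\tau_*\|_s\le e^{-s^c}\|\tau\|_s .\tag{26}$$

Hence $\langle\tau_*^s\rangle\simeq\langle\tau^s\rangle$. The upper and lower bounds now coincide, and Eq. (8) is proved.

*Distribution function of delay time–* A saddle-point inversion of (8) would not by itself be justified to this accuracy. We obtain the necessary regularity from convexity, following an idea used by Lifshits for Gaussian suprema [13].

Write $M(s)=\langle\tau^s\rangle$, $F(y)={\rm Prob}(\ln\tau>y)$, $Y=Y_s$, and

$$\Psi(s)=A(s)+2s(\ln\delta+f).$$

Since $d\eta_s/ds=Ew^2$, we have $\Psi'=Y_s$ and $\Psi''=\sigma^2-2/(\alpha s)$. Also $\sigma\ge c$. A bounded shift of $s$ changes both $\sigma$ and $Me^{-\Psi}$ by a factor $1+o(1)$.

The function $g(y)=se^{sy}F(y)/M(s)$ is a probability density, and $g\le s$ by Markov's inequality. Its rescaled form $G(z)=\sigma g(Y+\sigma z)$ satisfies, for each fixed real $u$,

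$$\int e^{uz}G(z)\,dz=\frac{s}{s+u/\sigma}\,\frac{M(s+u/\sigma)}{M(s)}\,e^{-uY/\sigma}\to e^{u^2/2}.$$

Thus $G$ converges weakly to the standard normal density.

Now $\ln\tau$ is a continuous convex functional of the Gaussian process $v$. For any such functional, Ehrhard's theorem [14] states that $F=1-\mathcal N(\psi)$ with $\psi$ concave, where $\mathcal N$ is the normal distribution function. We bound the slope of $\psi$ near $Y$.

From $A(s)\ge0$ and $E^2w^2=K'^2/(2|K''|)\le CK$ at $\eta_s$, we get $Y\ge cs\sigma^2$. Since $\langle\tau\rangle\le CL$, we have $F(Y/2)\le1/2$, that is, $\psi(Y/2)\ge0$. Fix $R$. By weak convergence, $G$ exceeds a positive constant somewhere in $[R,R+1]$. At the corresponding point $F\ge e^{-2sY}$, and so $\psi\le2\sqrt{sY}$. Monotonicity and concavity then give, for $|y-Y|\le R\sigma$,

$$0\le\psi'(y)\le\frac{\psi(y)}{y-Y/2}\le C\sqrt{s/Y}\le\frac C\sigma .$$

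The function $\ln(1-\mathcal N)$ is decreasing, and its second derivative exceeds $-1$. Therefore $(\ln F)''\ge-C^2/\sigma^2$ in the sense of distributions, and $G(z)e^{C^2z^2/2}$ is convex on $[-R,R]$. Convex functions that converge weakly to a smooth limit converge locally uniformly, together with their one-sided derivatives. Thus $G$ converges locally uniformly, $G'(0)\to0$, and

$$F(Y)\simeq\frac{M(s)e^{-sY}}{\sqrt{2\pi}\,s\sigma},\qquad\tilde P(Y)=-F'(Y)\simeq sF(Y).\tag{27}$$

Substituting (7) and (8) gives Eq. (9).

We turn to the actual passage time. By Kent's theorem [15], the hitting time of a regular diffusion started at a reflecting end has the law of $\sum_j\xi_j/\lambda_j$. Here the $\xi_j$ are independent unit exponential variables, and $\lambda_1<\lambda_2<\dots$ are the relaxation rates with absorption at $L$. In particular $\tau=\sum_j1/\lambda_j$.

Write $Q_*=B_1\times B_2$; the interval $B_1$ lies to the left of $B_2$. Insert Muckenhoupt's trial function $\phi(x)=\int_{B_2\cap(x,L)}e^U$ into the Rayleigh quotient $\int e^{-U}\phi'^2/\int e^{-U}\phi^2$. This gives $1/\lambda_1\ge\int_{B_1}e^{-U}\int_{B_2}e^U=\tau_*$. By Minkowski's inequality and (26),

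$$\|t-\xi_1\tau\|_s\le2\|\xi_1\|_s\|\tau-\tau_*\|_s\le2e^{-s^c}\|\xi_1\tau\|_s.\tag{28}$$

The definition of $g$ gives the identity

$${\rm Prob}(\xi_1\tau>e^y)=s^{-1}\Gamma(1+s)M(s)e^{-sy}\langle g(y-\ln\hat\xi)\rangle,$$

where $\hat\xi$ has the density $\xi^se^{-\xi}/\Gamma(1+s)$. The variable $\ln(\hat\xi/s)$ tends to zero in probability, and it exceeds one in modulus with probability at most $e^{-cs}$. Take $y=Y+\ln s+O(s^{-2})$. The bound $g\le s$ and the locally uniform convergence of $G$ show that the last average is asymptotic to $1/(\sqrt{2\pi}\sigma)$. The probability is then asymptotic to $\Gamma(1+s)s^{-s}F(Y)$.

By (28) and Markov's inequality, the event $|t-\xi_1\tau|>s^{-2}e^{Y+\ln s}$ has negligible probability in comparison. Stirling's formula now gives Eq. (10), which completes the proof.

To compare with Ref. [2], let $s_0$ solve $A'(s_0)=Y$. Then $s_0Y-A(s_0)=I(Y)$ and $s_0=I'(Y)$. Since $\Psi'-A'=O(\ln s)$, we have $s-s_0=O(\ln s/\sigma^2)$, and

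$$\Psi(s)-sY=\Psi(s_0)-s_0Y+O(\ln^2s/\sigma^2).$$

The remaining factors in (27) are bounded above and below by powers of $Y$, so Eq. (2) follows. For $t$, the same argument applied to $\Psi+s\ln s-s$ adds $s_0\ln s_0-s_0$ to (2). We now specialize to three types of disorder.

(i) *Short-range potential with a cusp.* For $\alpha=1$ the solution of (14) is $\rho=1/[4\cosh^2(z/2)]$. It gives $f=1$, $J=1/3$ and $b=2\pi^2/3$. The eigenfunctions of $\mathcal T$ are the Legendre polynomials in $\tanh(z/2)$, with $\nu_j=2/[(j+1)(j+2)]$. The product in (6) equals $1/3$.

For the covariance $u_0e^{-|x|/x_c}$ we then have $\eta_s=x_c\ln[su_0/(Ex_c)]$ and $Y_s=2u_0s-E(\eta_s+2x_c)+2\ln[x_c/(u_0s)]$, and

$${\rm Prob}(\tau>e^{Y_s})\simeq e^{\pi^2/(3u_0)}\,\frac{(L-\eta_s)(u_0s)^{3/2}}{2\pi\sqrt{2Ex_c^3}}\;e^{-u_0s^2+(2+Ex_c)s}.$$

This replaces the log-normal law of Ref. [2].

(ii) *Creep.* For $K=\kappa|x|^\gamma$ with $0<\gamma<1$, we have $\alpha=\gamma$ and $\kappa_1=0$, so $f$ and $\mathcal C$ depend only on $\gamma$. Here $\sigma^2\asymp Y^\gamma$, and the error $O(\ln^2s/\sigma^2)$ vanishes. With

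$$\eta=\frac{\gamma Y}{(2-\gamma)E},\qquad s_0=\frac{2E\eta^{1-\gamma}}{\kappa\gamma},\qquad I(Y)=\frac2\kappa\Big(\frac Y{2-\gamma}\Big)^{2-\gamma}\Big(\frac E\gamma\Big)^\gamma,$$

we obtain

$${\rm Prob}(\tau>e^Y)\simeq\frac{\mathcal C\,(L-\eta)}{2\pi E}\sqrt{\frac\gamma{2-\gamma}}\,\Big(\frac2{\kappa s_0}\Big)^{2(s_0-1)/\gamma}e^{2fs_0-I(Y)}.\tag{29}$$

The tail of $t$ at the same $Y$ is larger by the factor $\Gamma(1+s_0)$.

(iii) *Smooth potential.* For $\alpha=2$, which includes the Lorentzian covariance of Ref. [4], we have $\rho=e^{-z^2}/\sqrt\pi$ and $\mathcal T$ has rank one. Hence $f=\frac12\ln\pi$ and $\mathcal C=2e^{-6\kappa_1/\kappa_0^2}$. In this case the terms $s_0\ln s_0$ cancel in the tail of $t$, whose logarithm is $-I(Y)+s_0[\ln(2\pi/\kappa_0)-1]+O(\ln^2Y)$.

In conclusion, we have obtained the exact tails of the delay time and of the passage time for the Gaussian potentials satisfying (A) and (B). Large distances determine the leading exponent, while the roughness of the potential determines the core corrections and the constant. We have closed forms for $f$ and $\mathcal C$ only at $\alpha=1$ and $2$; otherwise they are given by (5) and (6). The proof does not cover Sinai's case $\gamma=1$, covariances that change sign, or smooth potentials whose covariance decays exponentially or faster.

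**References**

[1] P. Le Doussal and V. M. Vinokur, Physica C **254**, 63 (1995); S. Scheidl, Z. Phys. B **97**, 345 (1995).

[2] A. V. Lopatin and V. M. Vinokur, Phys. Rev. Lett. **86**, 1817 (2001); cond-mat/0007116.

[3] B. Meerson, arXiv:2111.07729.

[4] A. Valov, N. Levi, and B. Meerson, arXiv:2405.09850.

[5] D. A. Gorokhov and G. Blatter, Phys. Rev. B **58**, 213 (1998).

[6] J. Hüsler and V. Piterbarg, Stoch. Proc. Appl. **83**, 257 (1999); V. I. Piterbarg, Extremes **4**, 147 (2001).

[7] J. Liu, Ann. Probab. **40**, 1069 (2012); J. Liu and G. Xu, arXiv:1104.1801.

[8] J. A. López-Mimbela and G. Pérez-Suárez, arXiv:2301.05791.

[9] T. Komorowski and M. Wiśniewolski, arXiv:2612.19802.

[10] V. Calvez, J. A. Carrillo, and F. Hoffmann, arXiv:1612.08225 and arXiv:1905.07788.

[11] E. Bolthausen, Probab. Theory Relat. Fields **72**, 305 (1986).

[12] I. Pinelis, Ann. Probab. **22**, 1679 (1994), Theorem 3.1.

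[13] M. A. Lifshits, Ann. Inst. H. Poincaré Probab. Statist. **30**, 163 (1994).

[14] A. Ehrhard, Math. Scand. **53**, 281 (1983).

[15] J. T. Kent, Z. Wahrsch. Verw. Gebiete **52**, 309 (1980).
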